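\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}[lem]{Definition}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{rmk}[lem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\rd}{\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\bO}{{\bar\Omega}}
\newcommand{\W}{\mathcal W}
\newcommand{\A}{\mathcal A}
\newcommand{\CE}{\mathcal{CE}}
\newcommand{\Gap}{\mathcal G}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\tg}{{\mathrm{tan}}}
\numberwithin{equation}{section}

\begin{document}
\title{A Brenier theorem for optimal transport with mass exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove that Monsaingeon's bulk/interface transportation distance always admits locally Lipschitz optimal potentials, and that the associated Hamilton-Jacobi system characterizes all geodesics, as he conjectured.
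On convex domains we describe the geodesics in Lagrangian terms and show that they are unique as soon as one endpoint is absolutely continuous.
By a second, Eulerian method we prove uniqueness for multi-species transport with strictly concave mobilities, such as the logarithmic mean, as soon as one endpoint has finite entropy.
\end{abstract}

\tableofcontents

\section{Introduction}
Much of quadratic optimal transport rests on the theorem of Brenier and McCann \cite{Br,Mc}: optimal potentials exist, mass follows their characteristics, and the interpolation is unique if one endpoint is absolutely continuous.
The proof uses the static Monge-Kantorovich formulation.
So does the analogous theorem of Liero, Mielke and Savar\'e for the Hellinger-Kantorovich distance \cite{LMS}.

Models in which mass passes from one species to another are defined by a Benamou-Brenier problem, and no equivalent static problem is at hand.
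Our first example is the \emph{ring road distance} of Monsaingeon \cite{M}.
A state $\rho=(\omega,\gamma)$ consists of a measure $\omega$ in a city $\bO\subset\R^d$ and a measure $\gamma$ on the road $\Gamma=\partial\Omega$, with total mass one.
For a toll $\kappa>0$,
\begin{equation}\label{eq:W}
\W_\kappa^2(\rho_0,\rho_1)=\min\left\{\iint\frac{|F|^2}{2\omega}+\iint\frac{|G|^2+\kappa^2f^2}{2\gamma}
\quad\mbox{s.t.}\quad
\begin{array}{l}\partial_t\omega+\dive F=0,\ F\cdot n=f\\ \partial_t\gamma+\dive G=f\end{array}\right\}.
\end{equation}
It is shown in \cite{M} that minimizers exist, and that a curve is optimal if it is driven by $C^1$ subsolutions of
\begin{equation}\label{eq:HJ}
\partial_t\phi+\tfrac12|\nabla\phi|^2=0\ \mbox{ in }\Omega,\qquad
\partial_t\psi+\tfrac12|\nabla\psi|^2+\tfrac1{2\kappa^2}(\psi-\phi)^2=0\ \mbox{ on }\Gamma,
\end{equation}
with equality where there is mass.
The converse is conjectured after \cite[Theorem 3]{M}.
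Since the coupling in \eqref{eq:HJ} is not monotone, the system has no comparison principle.
Moreover mass really splits at intermediate times \cite[Section 4]{M}.

Our second example is the distance for several species living on the same space and exchanging mass with a nonlinear mobility $\theta(\rho_i,\rho_j)$.
With the logarithmic mean, this is the metric in which linear reaction-diffusion systems with detailed balance are formally gradient flows \cite{LM}.
It is also known as vector valued optimal transport \cite{CGT,CGN}.

We obtain the following results.
\begin{itemize}
\item On every smooth bounded domain and for arbitrary endpoints, one locally Lipschitz pair $(\phi,\psi)$ characterizes all $\W_\kappa$ geodesics (Theorem~\ref{th:pot}).
\item On convex domains, the road mass travels along non-crossing curves, and the square root of the mass carried by each curve is convex in time (Theorem~\ref{th:struct}). Hence a curve never releases mass into the city once it has started collecting.
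\item On convex domains, the $\W_\kappa$ geodesic is unique if one endpoint is absolutely continuous (Theorem~\ref{th:uniq}).
\item For any finite connected network of species with strictly concave mobilities, the geodesic is unique if one endpoint has finite entropy (Theorem~\ref{th:multi}).
\end{itemize}
The first three results come from one observation. Along the characteristics on the road, the jump $w=\psi-\phi$ satisfies
$$
\dot w\geq\tfrac12|\nabla\psi-\nabla\phi|^2-\tfrac1{2\kappa^2}w^2 .
$$
A bound on $w$ therefore controls the force that the city exerts on the road, however irregular $\phi$ may be.
For the fourth result we use no trajectories. We compare two geodesics after heat regularization, and use their optimality to bound the commutator.

To our knowledge, earlier work on these distances gives neither optimal potentials for \eqref{eq:W} nor a uniqueness theorem of Brenier type.
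Existence of minimizers and parameter limits for relatives of \eqref{eq:W} are studied in \cite{BHP,CKP}.
In the multi-species case, existence of geodesics and comparison with static distances are proved in \cite{CGN}.
We borrow several ideas.
The non-crossing estimate follows Mather's graph theorem \cite{Mather}, and the volume argument in Theorem~\ref{th:uniq} follows \cite{Gigli,CH}.
In Section~\ref{sec:multi} the competitor is the time-dependent heat regularization of Baradat and Monsaingeon \cite{BM}.
It is used to prove a renormalization property in the sense of \cite{DL}, with a choice of scales in the spirit of \cite{BJ}.
The link between entropy and uniqueness of geodesics comes from \cite{Gigli,RS}.

\paragraph{Possible extensions}
We do not know whether finite entropy can be weakened to absolute continuity in Theorem~\ref{th:multi}.
We do not treat two variants proposed in \cite{M}: a road that is faster than the city, and tolls depending on the trace of $\omega$.

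Section~\ref{sec:prelim} collects notations and known results.
Section~\ref{sec:pot} constructs the potentials, and Section~\ref{sec:geo} establishes the structure and uniqueness of ring road geodesics.
Section~\ref{sec:multi}, which is independent of the others, deals with nonlinear mobilities.

\section{Notations and preliminaries}\label{sec:prelim}
Until Section~\ref{sec:multi}, $\Omega\subset\R^d$ is smooth, bounded and connected, $d\geq2$, and $\kappa>0$ is fixed.
\begin{itemize}
\item $d_\Omega,d_\Gamma$ are the intrinsic distances of $\bO,\Gamma$. The nearest point projection $\Pi$ onto $\Gamma$ is smooth within a distance $\delta_\Gamma>0$ of $\Gamma$. We write $\xi^\tg$ for the tangential part of a vector $\xi$.
\item For $\Phi=(\phi,\psi)$ we set $\langle\Phi,\rho\rangle=\int\phi\,\rd\omega+\int\psi\,\rd\gamma$ and $w=\psi-\phi|_\Gamma$.
\item $\CE(\rho_0,\rho_1)$ is the set of tuples of measures $\mu=(\omega,F;\gamma,G,f)$ such that, for all $\Phi$ of class $C^1$,
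$$
\langle\Phi_1,\rho_1\rangle-\langle\Phi_0,\rho_0\rangle=\iint\partial_t\phi\,\rd\omega+\nabla\phi\cdot\rd F+\iint\partial_t\psi\,\rd\gamma+\nabla\psi\cdot\rd G+w\,\rd f .
$$
\item $\A_a^b(\mu)$ is the action in \eqref{eq:W} over times $[a,b]$. A \emph{geodesic} is a minimizer of $\A_0^1$ in $\CE(\rho_0,\rho_1)$.
\item $H_\Omega[\Phi]$ and $H_\Gamma[\Phi]$ are the two left-hand sides in \eqref{eq:HJ}. A \emph{subsolution} on a time interval is a pair $\Phi$, Lipschitz on compact subintervals up to $\partial\Omega$, with $H_\Omega,H_\Gamma\leq0$ a.e.
\end{itemize}
We use the following facts from \cite[Proposition 3.5, Theorems 2 and 5]{M}.
Finite action implies that $t\mapsto\rho_t$ is narrowly continuous and nonnegative, and that $F=u\omega$, $G=v\gamma$, $f=r\gamma$ with square integrable $u,v,r$.
Geodesics exist, and $\W_\kappa^2(\rho_0,\rho_1)$ is the supremum of the \emph{dual value} $\langle\Phi_1,\rho_1\rangle-\langle\Phi_0,\rho_0\rangle$ over $C^1$ subsolutions.
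Finally $\W_\kappa$ metrizes narrow convergence of both components, so $\W_\kappa^2\leq C_0$ by compactness.

\begin{lem}\label{lem:smooth}
A subsolution on $[a,b]$ is a uniform limit of smooth subsolutions with uniformly bounded first derivatives.
\end{lem}
\begin{proof}
Extend the time interval by an affine change of variables $O(\eps)$-close to the identity.
Average $\phi(t+\eps z_0,x+\eps z+C\eps\nu(x))$ and $\psi(t+\eps z_0,\Pi(x+\eps z))$ against a smooth kernel in $(z_0,z)$, where the smooth field $\nu$ points inward on $\Gamma$.
The changes of variables have Lipschitz constant $1+O(\eps)$ and $w$ is continuous, so Jensen's inequality gives $H_\Omega,H_\Gamma\leq o(1)$.
Subtract $o(1)t$ from both components.
\end{proof}
Consequently, for $s<t$ and for Lipschitz curves $Y$ in $\Gamma$,
\begin{equation}\label{eq:dom}
\phi(t,x)-\phi(s,y)\leq\frac{d_\Omega^2(x,y)}{2(t-s)},\qquad
\frac{\rd}{\rd t}\psi(t,Y_t)\leq\frac{|\dot Y_t|^2}2-\frac{w^2(t,Y_t)}{2\kappa^2}\quad\mbox{a.e.}
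\end{equation}
A function satisfying the first inequality is called \emph{dominated}.
This property is stable under suprema and infima, and for locally Lipschitz functions it is equivalent to $H_\Omega\leq0$.

For $\mu$ of finite action, define the \emph{gap}
$$
\Gap_a^b(\mu,\Phi)=\A_a^b(\mu)-\langle\Phi_b,\rho_b\rangle+\langle\Phi_a,\rho_a\rangle .
$$
For smooth $\Phi$, completing squares gives
\begin{equation}\label{eq:gap}
\Gap_a^b=\int_a^b\!\!\int\Big(\frac{|u-\nabla\phi|^2}2-H_\Omega\Big)\rd\omega+\int_a^b\!\!\int\Big(\frac{|v-\nabla\psi|^2}2+\frac{(\kappa^2r-w)^2}{2\kappa^2}-H_\Gamma\Big)\rd\gamma .
\end{equation}
By Lemma~\ref{lem:smooth} the gap is nonnegative for every subsolution. It is also additive with respect to the time interval.
Rescaling a geodesic between arbitrary states $\rho,\rho'$ to $[a,b]$ yields
\begin{equation}\label{eq:weak}
\langle\Phi_b,\rho'\rangle-\langle\Phi_a,\rho\rangle\leq\W_\kappa^2(\rho,\rho')/(b-a).
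\end{equation}

We shall need two superposition principles.
\begin{theo}[\cite{Man}; \cite{Sm,PS}]\label{th:sup}
\begin{enumerate}[(i)]
\item Let $\gamma_t\geq0$ be a narrowly continuous solution of $\partial_t\gamma+\dive(v\gamma)=r\gamma$ on $[a,b]\times\R^d$, with $v$ bounded Borel and $r$ bounded continuous. Then $\gamma_t=\int\exp(\int_a^tr(\tau,X_\tau)\rd\tau)\,\delta_{X_t}\,\rd\eta(X)$ for a measure $\eta$ on integral curves of $v$.
\item Let $T$ be a compactly supported vector measure whose divergence is a finite measure. Assume that no nonzero $\beta T$ with $0\leq\beta\leq1$ is divergence free. Then $T$ is a superposition of oriented simple rectifiable arcs, with no cancellation in $|T|$ or in $|\dive T|$.
\end{enumerate}
\end{theo}

\section{Existence and properties of optimal potentials}\label{sec:pot}
\begin{theo}\label{th:pot}
For any $\rho_0,\rho_1$ there is a subsolution $\Phi=(\phi,\psi)$ on $(0,1)$ such that, for $\mu\in\CE(\rho_0,\rho_1)$ of finite action, the following are equivalent:
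\begin{enumerate}[(i)]
\item $\mu$ is a geodesic;
\item $\Gap_a^b(\mu,\Phi)=0$ for all $0<a<b<1$;
\item $F=\omega\nabla\phi$, $G=\gamma\nabla\psi$, $f=\gamma w/\kappa^2$, and the equations \eqref{eq:HJ} hold $\omega$-a.e. and $\gamma$-a.e., respectively.
\end{enumerate}
\end{theo}
As the measures may be singular, the derivatives in (iii) are understood by approximation.
For smooth subsolutions $\Phi^n\to\Phi$ uniformly on $[a,b]$, we require $\nabla\phi^n\to u$ in $L^2(\omega)$, $\nabla\psi^n\to v$ in $L^2(\gamma)$, $H_\Omega[\Phi^n]\to0$ in $L^1(\omega)$ and $H_\Gamma[\Phi^n]\to0$ in $L^1(\gamma)$.
By \eqref{eq:gap}, condition (iii) does not depend on the sequence.
The potentials may blow up at the endpoints, as in \cite[Section 4]{M}.

\begin{proof}
The equivalence of (ii) and (iii) is \eqref{eq:gap}.
If (ii) holds, then \eqref{eq:weak} gives $\A_a^b(\mu)\leq\W_\kappa^2(\rho_a,\rho_b)/(b-a)$, and (i) follows as $a\to0$, $b\to1$.
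It remains to find $\Phi$ satisfying (ii) for every geodesic.
Fix $j\geq1$ and a smooth subsolution $(\phi,\psi)$ on $[0,1]$, with $H_\Gamma<0$, whose dual value is at least $\W_\kappa^2(\rho_0,\rho_1)-1/j$.
We improve its two components in turn, with estimates independent of $j$.

\emph{Step 1: bounds.}
Applied to Dirac masses, \eqref{eq:weak} gives $\max\Phi_t\leq\min\Phi_s+C_0/(t-s)$ for $s<t$, with extrema taken over both components.
Add a common constant so that $\min\Phi_0=0$.
The dual value is at least $-1$, so $\max\Phi_1\geq-1$. Therefore, with $C_1=C_0+1$,
\begin{equation}\label{eq:bounds}
-C_1/(1-t)\leq\phi(t,\cdot),\ \psi(t,\cdot)\leq C_1/t .
\end{equation}

\emph{Step 2: the road potential.}
Solve
$$
\partial_t\psi^\eps+\tfrac12|\nabla\psi^\eps|^2+\tfrac1{2\kappa^2}(\psi^\eps-\phi)^2=\eps\Delta_\Gamma\psi^\eps,\qquad\psi^\eps(0,\cdot)=\psi(0,\cdot).
$$
For small $\eps$, comparison for this scalar equation gives $\psi\leq\psi^\eps\leq\max\psi(0,\cdot)$.
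For fixed $j$, the derivatives of $\psi^\eps$ are bounded uniformly in $\eps$, by differentiating the equation and using the maximum principle.
A subsequence thus converges uniformly to a Lipschitz viscosity solution $\tilde\psi\geq\psi$ of the equation with $\eps=0$.
The pair $(\phi,\tilde\psi)$ is a subsolution with the same initial values and no smaller dual value, so it also satisfies \eqref{eq:bounds}.

Put $v=\nabla\psi^\eps$, $w=\psi^\eps-\phi$, $N=\sqrt{1+|v|^2}$ and $\mathcal L=\partial_t+v\cdot\nabla-\eps\Delta_\Gamma$, with all gradients taken on $\Gamma$.
The equation, the inequality $\partial_t\phi\leq-\frac12|\nabla_\Gamma\phi|^2$, and Bochner's formula give respectively
$$
\mathcal L\psi^\eps=\frac{|v|^2}2-\frac{w^2}{2\kappa^2},\qquad
\mathcal Lw\geq\frac{|\nabla w|^2}2-\frac{w^2}{2\kappa^2}-o(1),\qquad
\mathcal LN\leq\frac{|w||\nabla w|}{\kappa^2}+C\eps N,
$$
where $o(1)=\eps\|\Delta_\Gamma\phi\|_\infty$.
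On $[a,b]\subset(0,1)$ and for small $\eps$, both $w$ and $\psi^\eps$ are bounded independently of $j$.
The terms in $\nabla w$ are absorbed by Young's inequality, and $Z=N-w-\psi^\eps$ satisfies
$$
\mathcal LZ\leq C-\tfrac14N^2\leq C'-\tfrac18Z^2 .
$$
The maximum principle gives $Z\leq8/(t-a)+\sqrt{8C'}$.
Hence $\nabla\tilde\psi$, and by the equation $\partial_t\tilde\psi$, are bounded locally in $(0,1)$ independently of $j$.

\emph{Step 3: the city potential.}
On $\Gamma$ put $M^-=\min(\phi,\tilde\psi)$ and $M^+=\max(\phi,\tilde\psi)$.
We construct a dominated $\chi$, locally Lipschitz uniformly in $j$, with $M^-\leq\chi\leq M^+$ on $\Gamma$.
For $K\geq1$, $h\in\R$ and $\ell\geq0$ let
$$
c_K(h,\ell)=\max_{0\leq p\leq K}\big(p\ell-p^2h/2\big).
$$
If $h>0$ and $\ell\leq Kh$, this equals $\ell^2/2h$. Otherwise it is at least $\frac K4(\ell+|h|)$.
For $s\in(0,1)$ let $e=\frac12\min(s,1-s)$.
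Choose $K=K(s)\geq1$, locally bounded and independent of $j$, such that
$$
K\geq4\operatorname{Lip}\big(\tilde\psi|_{[s-e,s+e]\times\Gamma}\big),\qquad Ke\geq\max d_\Omega,\qquad \frac{K^2e}2\geq\frac{2C_1}s+\frac{C_1}{1-s},
$$
the Lipschitz constant being taken for $|t-t'|+d_\Omega$.
For $y\in\Gamma$ define the dominated functions
$$
B_{s,y}(t,x)=M^+(s,y)+c_{K(s)}\big(t-s,d_\Omega(x,y)\big)+C_1\Big(\frac1t-\frac2s\Big)_+,
\qquad\chi=\min\Big\{\frac{C_1}t,\ \inf_{s,y}B_{s,y}\Big\}.
$$
We have $\chi\leq M^+$ on $\Gamma$ because $B_{s,y}(s,y)=M^+(s,y)$.

Next, $B_{s,y}(t,x)\geq M^-(t,x)$ for $x\in\Gamma$.
If $t\leq s-e$, this holds because $B_{s,y}\geq C_1/t$.
If $t>s-e$, note that $M^-(t,x)-M^+(s,y)$ is at most $\phi(t,x)-\phi(s,y)$, and also at most $\tilde\psi(t,x)-\tilde\psi(s,y)$.
When $c_K=\ell^2/2h$, which includes all $t\geq s+e$, we bound the first difference by domination.
Otherwise we bound the second by the Lipschitz estimate.

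Finally, let $t$ range over a compact subinterval of $(0,1)$.
For $s$ near $1$ we have $B_{s,y}\geq C_1/t$, so these functions do not affect $\chi$.
For $s$ near $0$ we have $c_K=\ell^2/2(t-s)$ with $t-s$ bounded below.
For the remaining $s$, the constant $K(s)$ is bounded.
This proves the uniform local Lipschitz bound for $\chi$.

\emph{Step 4: conclusion.}
Let
$$
\phi^+(t,x)=\min_y\Big\{\phi(0,y)+\frac{d_\Omega^2(x,y)}{2t}\Big\},\qquad
\phi^-(t,x)=\max_y\Big\{\phi(1,y)-\frac{d_\Omega^2(x,y)}{2(1-t)}\Big\}.
$$
These are dominated and locally Lipschitz uniformly in $j$, and $\phi^-\leq\phi\leq\phi^+$.
Set $\tilde\phi=\max(\phi^-,\min(\chi,\phi^+))$.
It lies between $\chi$ and $\phi$, so $|\tilde\psi-\tilde\phi|\leq|\tilde\psi-\phi|$ on $\Gamma$.
Thus $\Phi^j=(\tilde\phi,\tilde\psi)$ is a subsolution on $(0,1)$.

We have $\tilde\phi(t,\cdot)\leq\phi^+(t,\cdot)\to\phi(0,\cdot)$ uniformly as $t\to0$, and $\tilde\phi(t,\cdot)\geq\phi^-(t,\cdot)\to\phi(1,\cdot)$ uniformly as $t\to1$.
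Hence $\limsup_{\eps\to0}\Gap_\eps^{1-\eps}(\mu,\Phi^j)\leq1/j$ for every geodesic $\mu$.
By additivity $\Gap_a^b(\mu,\Phi^j)\leq1/j$ for all $[a,b]\subset(0,1)$.
By the Arzel\`a-Ascoli theorem a subsequence of $\Phi^j$ converges locally uniformly.
The limit is a subsolution, by convexity of the constraints, and satisfies (ii) for every geodesic.
\end{proof}

\section{Structure and uniqueness of geodesics}\label{sec:geo}
In this section $\Omega$ is convex, so that $d_\Omega(x,y)=|x-y|$.
We fix $\rho_0,\rho_1$ and the potentials of Theorem~\ref{th:pot}, and set $r=w/\kappa^2$ on all of $(0,1)\times\Gamma$.

\subsection{Flights and carriers}
\begin{defi}
A \emph{flight} is an affine curve $Z:[\sigma,\tau]\to\bO$, with $0\leq\sigma<\tau\leq1$, such that $\frac{\rd}{\rd t}\phi(t,Z_t)=\frac12|\dot Z|^2$ on $(\sigma,\tau)$.
It must start at time $0$ or at a point of $\Gamma$ where $w<0$, and end at time $1$ or at a point of $\Gamma$ where $w>0$.
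We say that it is \emph{attached} to its two space-time endpoints.

For a locally Lipschitz curve $X:(0,1)\to\Gamma$ put $m_t=\exp\int_{1/2}^tr(\tau,X_\tau)\rd\tau$.
We call $X$ a \emph{carrier} if
\begin{equation}\label{eq:carrier}
\frac{\rd}{\rd t}\psi(t,X_t)=\frac{|\dot X_t|^2}2-\frac{w^2(t,X_t)}{2\kappa^2}\quad\mbox{a.e.},\qquad
\int_0^1\Big(m|\dot X|^2+\frac{\dot m^2}m\Big)\rd t<\infty,
\end{equation}
and if a flight is attached to $(t,X_t)$ for a.e. $t$ such that $w(t,X_t)\neq0$.
\end{defi}
These notions depend only on $\Phi$, so they are common to all geodesics.
For a carrier, $\sqrt m\in H^1(0,1)$, so $m_0$ is defined. If $m_0>0$, the limit $X_0$ exists as well.

\begin{prop}\label{prop:rep}
For every geodesic there are measures $\eta$ on carriers and $\pi$ on flights such that
$$
\gamma_t=\int m_t\,\delta_{X_t}\,\rd\eta\quad(0\leq t\leq1),\qquad
(\omega,F)=\int(1,\dot Z)\,\delta_{Z_t}\mathbf 1_{(\sigma,\tau)}(t)\,\rd t\,\rd\pi .
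$$
Under $\pi$, the starting points are distributed as $\delta_0\otimes\omega_0+f^-$, and the end points as $\delta_1\otimes\omega_1+f^+$.
\end{prop}
\begin{proof}
By Theorem~\ref{th:pot}(iii) and Lemma~\ref{lem:smooth}, $v$ and $r$ are bounded locally in time.
Apply Theorem~\ref{th:sup}(i) on a locally finite partition of $(0,1)$ and concatenate, forward and backward from $t=1/2$.
This gives $\eta$, with $\dot X=v(t,X)$.
The integral in \eqref{eq:carrier} is $\eta$-integrable because the action is finite.
So is $\sup_tm_t$, which extends the representation to $t=0,1$.

The vector measure $T=(\omega,F)$ on $\R^{1+d}$ has divergence $\delta_0\otimes\omega_0-\delta_1\otimes\omega_1-f$.
If $\beta T$ is divergence free, testing with the function $t$ gives $\beta\omega=0$, so $\beta T=0$.
Theorem~\ref{th:sup}(ii) thus applies.
Its arcs are tangent to $(1,u)$, so they are graphs of absolutely continuous curves with $\dot Z=u(t,Z)$.
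Their endpoints have the stated distributions, and $f^\pm$ is concentrated on $\{\pm w>0\}$.

Differentiate the smooth approximations of $\Phi$ along these curves and pass to the limit using Theorem~\ref{th:pot}(iii).
This gives the identity in \eqref{eq:carrier} for $\eta$-a.e. $X$, and $\frac{\rd}{\rd t}\phi(t,Z)=\frac12|\dot Z|^2$ for $\pi$-a.e. $Z$.
By domination and the equality case of Jensen's inequality, $Z$ is affine.
Finally $f^\pm=\int(\dot m_t)^\pm\delta_{X_t}\rd t\,\rd\eta$, and a flight is attached to $f^\pm$-a.e. point. Hence $\eta$-a.e. $X$ is a carrier.
\end{proof}

The next lemma gives one-sided second order information on $\phi$, with exactly the sign that we need.
\begin{lem}\label{lem:flight}
Let a flight with velocity $u$ be attached to $(t,x)\in(0,1)\times\Gamma$, and write $r=r(t,x)$.
Then $\phi$ is touched at $(t,x)$, from above if $r>0$ and from below if $r<0$, by a smooth function with space-time gradient $(-\frac12|u|^2,u)$. Moreover, for $y\in\bO$,
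\begin{equation}\label{eq:touch}
r\big(\phi(t,y)-\phi(t,x)-u\cdot(y-x)\big)\leq C\Big(|u|^2+\frac{|r|}{t(1-t)}\Big)|y-x|^2 .
\end{equation}
No flight with $0<\sigma<\tau<1$ is contained in $\Gamma$.
\end{lem}
\begin{proof}
Let $h=\tau-\sigma$. If $r>0$ the flight ends at $(t,x)$, and for $h'<h$ and $t'>t-h'$,
$$
\phi(t',y)\leq\phi(t-h',x-h'u)+\frac{|y-x+h'u|^2}{2(t'-t+h')},
$$
with equality at $(t,x)$. The case $r<0$ is symmetric.
This proves the touching property, and bounds the left-hand side of \eqref{eq:touch} by $|r||y-x|^2/2h$.
If $\sigma=0$ or $\tau=1$, then $h\geq t(1-t)$ and we are done.
Otherwise $w(\sigma,Z_\sigma)<0<w(\tau,Z_\tau)$.
The increment of $\phi$ along the flight is known, and that of $\psi$ is bounded by \eqref{eq:dom}. Subtracting,
$$
0<|w(\sigma,Z_\sigma)|+|w(\tau,Z_\tau)|\leq\frac{d_\Gamma^2(Z_\sigma,Z_\tau)-|Z_\sigma-Z_\tau|^2}{2h}\leq C|u|^2h .
$$
Hence $|r|/h\leq C|u|^2$. The middle term would vanish for a segment contained in $\Gamma$, which proves the last assertion.
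\end{proof}

\subsection{The motion on the road}
\begin{theo}\label{th:struct}
Let $X$ be a carrier and $\lambda=\sqrt m$.
\begin{enumerate}[(i)]
\item For a.e. $t$ with $w(t,X_t)\neq0$, all flights attached to $(t,X_t)$ have the same velocity $u_t$. Put $u_t=\dot X_t$ where $w=0$. Then $X$ and $\lambda$ are locally $C^{1,1}$, and
\begin{equation}\label{eq:ODE}
\Big(\frac{\rd}{\rd t}(m\dot X)\Big)^{\tg}=\dot m\,u^\tg,\qquad 4\kappa^2\ddot\lambda=|u-\dot X|^2\lambda .
\end{equation}
In particular $\lambda$ is convex.
\item There is a locally bounded $k_X\geq0$ on $(0,1)$, integrable near $0$ if $m_0>0$, such that any two carriers satisfy
\begin{equation}\label{eq:Mather}
|X_s-Y_s|\leq|X_t-Y_t|\exp\int_s^t(k_X+k_Y),\qquad0<s<t<1 .
\end{equation}
Two carriers that meet at a time in $(0,1)$ coincide.
\end{enumerate}
\end{theo}
The first equation in \eqref{eq:ODE} is the balance of tangential momentum.
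For the explicit geodesic of \cite[Theorem 4]{M} one has $m=t^\alpha$, $\dot X=0$ and $|u|=R/t$. The second equation then reduces to the relation $\alpha^2-2\alpha=R^2/\kappa^2$ found there.

\begin{proof}
\emph{Step 1: the mass.}
Choose measurably the velocity $u_t$ of an attached flight.
By the touching property, $\frac{\rd}{\rd t}\phi(t,X_t)=u\cdot\dot X-\frac12|u|^2$ a.e. on $\{w\neq0\}$.
Subtracting this from \eqref{eq:carrier} gives
$$
\dot w=\tfrac12|u-\dot X|^2-\tfrac1{2\kappa^2}w^2 .
$$
The same holds a.e. on $\{w=0\}$, where both sides vanish.
Since $w=2\kappa^2\dot\lambda/\lambda$ is locally Lipschitz along $X$, this is the second equation in \eqref{eq:ODE}. It also shows that $u$ is locally bounded.

\emph{Step 2: variations.}
Keep $m$ fixed. For any Lipschitz curve $Y$ in $\Gamma$, \eqref{eq:dom} and Young's inequality give
$$
\frac{\rd}{\rd t}\big(m\psi(t,Y)\big)\leq\frac{m|\dot Y|^2}2+\frac{\kappa^2\dot m^2}{2m}+\dot m\,\phi(t,Y),
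$$
with equality for $Y=X$.
Take $Y=\Pi(X+\xi)$, where $\xi$ is Lipschitz and $|\xi|\leq\delta_\Gamma$.
With tangential parts taken at $X_t$, Taylor's formula gives
$$
Y-X=\xi^\tg+O(|\xi|^2),\qquad
\tfrac12|\dot Y|^2\leq\tfrac12|\dot X|^2+\dot X\cdot\tfrac{\rd}{\rd t}\xi^\tg+C\big(|\dot\xi|^2+|\dot X|^2|\xi|^2\big).
$$
Recall that $\dot m=rm$ and $|u|^2\leq2|\dot X|^2+8\kappa^2\ddot\lambda/\lambda$. Using \eqref{eq:touch}, we get
\begin{equation}\label{eq:var}
\Big[m\big(\psi(t,Y)-\psi(t,X)\big)\Big]_{t_1}^{t_2}\leq\int_{t_1}^{t_2}\Big(m\dot X\cdot\tfrac{\rd}{\rd t}\xi^\tg+\dot m\,u\cdot\xi^\tg\Big)+C\int_{t_1}^{t_2}m\big(|\dot\xi|^2+V|\xi|^2\big),
\end{equation}
where
$$
V=\frac1{(1-t)^2}+|\dot X|^2+\frac{\ddot\lambda}\lambda+r^2+\frac{|r|}{t(1-t)} .
$$
For compactly supported $\xi$ the left-hand side vanishes.
Replacing $\xi$ by $\pm\eps\xi$ shows that the linear term vanishes too.
This is the first equation in \eqref{eq:ODE} in weak form, and it makes $m\dot X$ locally Lipschitz.

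The two equations determine $u^\tg$ and $|u-\dot X|$ a.e., hence also $|u\cdot n|$.
The outer normal component $u\cdot n$ is nonnegative for arriving flights and nonpositive for departing ones.
So any two measurable choices of $u$ agree a.e., which proves (i).

\emph{Step 3: non-crossing.}
Fix $t\in(0,1)$ and $y\in\Gamma$ with $|y-X_t|\leq\delta_\Gamma$.
Apply \eqref{eq:var} on $[t,\frac{1+t}2]$ with $\xi=\zeta\,(y-X_t)$, where $\zeta$ decreases affinely from $1$ to $0$.
By \eqref{eq:ODE} the linear term equals $-m_t\dot X_t\cdot(y-X_t)$. Thus
$$
\psi(t,y)\geq\psi(t,X_t)+\dot X_t\cdot(y-X_t)-k_X(t)|y-X_t|^2,\qquad
k_X(t):=\frac{|\dot X_t|}{\delta_\Gamma}+\frac C{m_t}\int_t^{(1+t)/2}mV .
$$
Adding this inequality for two carriers gives
$$
(\dot X-\dot Y)\cdot(X-Y)\geq-(k_X+k_Y)|X-Y|^2
$$
when $|X-Y|\leq\delta_\Gamma$. At larger distances the same bound follows from the first term of $k$.
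Gronwall's lemma yields \eqref{eq:Mather}.
So carriers that meet coincide at all earlier times.
The symmetry $\Phi_t\mapsto-\Phi_{1-t}$ reverses flights and carriers, and gives the same conclusion at later times.

If $m_0>0$, then $m$ is bounded above and below on $[0,\frac34]$.
By Fubini's theorem, $k_X$ is integrable near $0$ provided $tV(t)$ is.
The terms involving $\dot X$ and $r$ are integrable by \eqref{eq:carrier}.
The term $t\ddot\lambda$ is integrable because $\lambda$ is convex and continuous at $0$.
\end{proof}

\subsection{Uniqueness}
\begin{theo}\label{th:uniq}
Let $\Omega$ be convex, and assume that $\omega_0\ll\operatorname{Leb}^d$ and $\gamma_0\ll\mathcal H^{d-1}$.
Then for every $\rho_1$ there is exactly one geodesic from $\rho_0$ to $\rho_1$.
In its representation, $\omega_0$-a.e. point starts a single flight, and $\gamma_0$-a.e. point starts a single carrier with $m_0>0$.
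\end{theo}
No assumption is made on $\rho_1$, and either $\omega_0$ or $\gamma_0$ may vanish.
Convexity cannot simply be dropped.
When $\gamma_0=\gamma_1=0$, Wasserstein geodesics of $(\bO,d_\Omega)$ are $\W_\kappa$ geodesics \cite[Section 5.1]{M}, and these need not be unique around an obstacle \cite{CJ}.

\begin{proof}
Let $\mu^1,\mu^2$ be geodesics, represented by $(\eta^k,\pi^k)$, $k=1,2$. Let $\mathcal C_0$ be the set of carriers with $m_0>0$.

\emph{Step 1: the carriers present at time $0$.}
Regard $\mathcal C_0$ as a subset of $C([0,\frac12];\Gamma)$, as Theorem~\ref{th:struct}(ii) allows.
By Egorov's theorem and inner regularity, $(\eta^1+\eta^2)$-almost all of $\mathcal C_0$ is an increasing union of compact sets $\mathcal K$, on each of which $\int_0^tk_X\to0$ uniformly as $t\to0$.

Fix such a $\mathcal K$ and two disjoint closed balls $B_1,B_2$.
Let $E$ be the compact set of points $x$ such that, for each $i=1,2$, some $X\in\mathcal K$ satisfies $X_0=x$ and $X_{1/2}\in B_i$.
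Put
$$
E^i_t=\{X_t:\ X\in\mathcal K,\ X_0\in E,\ X_{1/2}\in B_i\}.
$$
For $t>0$ these two compact sets are disjoint, since distinct carriers do not meet.
By \eqref{eq:Mather}, the map $X_t\mapsto X_0$ sends each of them onto $E$ with Lipschitz constant $1+o(1)$ as $t\to0$.
Both lie in an $o(1)$-neighborhood of $E$. Therefore
$$
2\mathcal H^{d-1}(E)\leq\liminf_{t\to0}\mathcal H^{d-1}(E^1_t\cup E^2_t)\leq\mathcal H^{d-1}(E),
$$
and $E$ is negligible.
Taking countably many $\mathcal K$ and pairs of balls, we find that $\mathcal H^{d-1}$-a.e. point starts at most one carrier of $\bigcup\mathcal K$.
Both measures $m_0\eta^k$ are pushed by $X\mapsto X_0$ onto $\gamma_0\ll\mathcal H^{d-1}$. Hence $\eta^1=\eta^2$ on $\mathcal C_0$.

\emph{Step 2: the mass leaving the road.}
For a carrier outside $\mathcal C_0$, the function $\lambda$ is convex, positive on $(0,1)$, and zero at $0$.
So $\dot m>0$ and $w>0$ all along it.
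By Step 1, $\gamma^1=\gamma^2$ on $\{w\leq0\}$, and the two geodesics have the same $f^-$.

\emph{Step 3: the flights.}
By Theorem~\ref{th:struct}(i), all flights starting at a given point have the same velocity, for $f^-$-a.e. point.
The same holds at $(0,x)$ for Lebesgue-a.e. $x$.
Indeed, take two flights starting at time $0$ from $x,x'$, with velocities $u,u'$ and durations larger than $h$.
Apply domination between time $\eps$ on each flight and time $h$ on the other, add, and let $\eps\to0$. This gives
$$
(u-u')\cdot(x-x')\geq-|x-x'|^2/h .
$$
Thus $x\mapsto u+x/h$ is a monotone operator, and so it is single valued a.e. Let $h\to0$ along a sequence.

We claim that the starting point and the velocity also determine the end, for a flight that does not start in $\{0\}\times\Gamma$.
If its line meets $\Omega$, then by convexity the flight ends when the line exits $\bO$ or at time $1$, whichever comes first.
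Otherwise it is contained in $\Gamma$ and $\sigma>0$, so it ends at time $1$ by Lemma~\ref{lem:flight}.

Since $\omega_0(\Gamma)=0$, exactly one flight starts from $(\delta_0\otimes\omega_0+f^-)$-a.e. point.
Hence $\pi^1=\pi^2$, and the two geodesics share $\omega$, $F$ and $f^+$.
On $\{w>0\}$ we have $\gamma^k=f^+/r$, so $\gamma^1=\gamma^2$ everywhere.
Finally $G^1=G^2$ by Theorem~\ref{th:pot}(iii).
\end{proof}

\section{Varying the mobility}\label{sec:multi}
Let $M$ be a closed connected Riemannian manifold, or the closure of a smooth bounded convex domain. Its dimension is $d$, and we normalize its volume measure to have mass one.
The species $i=1,\dots,n$ are the vertices of a connected graph, whose edges $e=(i,j)$ are oriented arbitrarily.
Fix weights $c_i>0$, and continuous, concave, one-homogeneous mobilities $\theta_e:[0,\infty)^2\to[0,\infty)$.
We assume that
\begin{equation}\label{eq:theta}
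\theta_e(a,0)=\theta_e(0,b)=0,\qquad a\mapsto\theta_e(a,1-a)\mbox{ is strictly concave on }[0,1].
\end{equation}
This covers the logarithmic, geometric and harmonic means.
Each $\theta_e$ is nondecreasing in both variables and lies between $c\min(a,b)$ and $C(a+b)$.

For $n$-tuples of nonnegative measures with total mass one, $\W^2(\rho_0,\rho_1)$ is the minimum of
$$
\iint\sum_ic_i\frac{|F_i|^2}{2\rho_i}+\sum_{e=(i,j)}\frac{f_e^2}{2\theta_e(\rho_i,\rho_j)}
\qquad\mbox{s.t.}\qquad\partial_t\rho_i+\dive F_i=\sum_{e=(j,i)}f_e-\sum_{e=(i,j)}f_e,
$$
with no flux through $\partial M$.
As usual, minimizers exist by the direct method, $\W$ is a distance, and $\W^2$ is jointly convex (see \cite{CGN} for the Euclidean case).
By reparametrization, the action of a geodesic at a.e. time equals $\W^2(\rho_0,\rho_1)$.
The distance is bounded, since one can move all the mass to one point and exchange it there.

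Let $\operatorname{Ent}(\rho)=\sum_ic_i\int\rho_i\log\rho_i$, with the value $+\infty$ unless all components are absolutely continuous.

\begin{theo}\label{th:multi}
Let $\rho^1_t,\rho^2_t$ be two geodesics between the same endpoints $\rho_0,\rho_1$.
\begin{enumerate}[(i)]
\item The function $\displaystyle D(t)=\frac12\sum_i\int\frac{(\rho^1_{i,t}-\rho^2_{i,t})^2}{\rho^1_{i,t}+\rho^2_{i,t}}$ is constant on $(0,1)$.
\item If $\operatorname{Ent}(\rho_0)<\infty$, the two geodesics coincide, together with their fluxes.
\end{enumerate}
\end{theo}
Part (i) holds for arbitrary measures.
By concatenation, it implies that an interior point of a geodesic is joined to either endpoint by a unique geodesic.

\begin{rmk}
Some condition like \eqref{eq:theta} is needed.
Join a species $A$ to a species $C$ through two identical intermediates $B,B'$, with mobilities equal to the density of the intermediate.
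Take a geodesic from pure $A$ to pure $C$.
Merging $B$ and $B'$ and then sharing their mass in any fixed proportion does not increase the action, so there are infinitely many geodesics.
\end{rmk}

\begin{proof}
Let $P_s$ be the heat semigroup, with Neumann conditions if $\partial M\neq\emptyset$, and let $p_s$ be its kernel.
We use the classical estimates (see \cite{Wang})
$$
|\nabla P_s\varphi|^2\leq e^{2Ks}P_s|\nabla\varphi|^2,\qquad0<p_s\leq Cs^{-d/2},\qquad\int\operatorname{dist}^2(x,y)p_s(x,y)\rd y\leq Cs,
$$
valid for $s\leq1$ and some $K\geq0$.
Write $\W^2$ for $\W^2(\rho_0,\rho_1)$.
Let $(\rho,F,f)$ be the average of the two geodesics. It is again a geodesic.
Put $\rho_i^{1}=(1+z_i)\rho_i$ and $\rho_i^2=(1-z_i)\rho_i$, so that $|z_i|\leq1$ and $D=\sum_i\int z_i^2\rd\rho_i$.

\emph{Step 1: the exchange terms.}
The convexity inequality for each term of the action is an equality.
Take densities with respect to a common reference measure.
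Where $f_e=0$, equality forces $f^1_e=f^2_e=0$.
Where $f_e\neq0$, both $\rho_i$ and $\rho_j$ are positive by \eqref{eq:theta}.
There, equality forces $\theta_e$ to be additive on the pairs $(\rho^k_i,\rho^k_j)$, $k=1,2$, which are therefore parallel. It also forces $f_e^k$ to be proportional to $\theta_e(\rho_i^k,\rho_j^k)$.
Hence, for a.e. $t$,
\begin{equation}\label{eq:edge}
|f_e|\ll\rho_i,\qquad|f_e|\ll\rho_j,\qquad z_i=z_j\ \ |f_e|\mbox{-a.e.},\qquad\tfrac12(f_e^1-f_e^2)=z_if_e .
\end{equation}
The Cauchy-Schwarz inequality also gives $|f_{e,t}|(M)\leq C$.

\emph{Step 2: regularization.}
Write $\rho^k_{i,s}=P_s\rho^k_i$, omitting the time $t$.
By the gradient estimate and the Riesz representation theorem, there are fields $F^k_{i,s}$, which we take of least norm, with
$$
\int\nabla\varphi\cdot F^k_{i,s}=\int\nabla P_s\varphi\cdot\rd F_i^k\quad\mbox{for all }\varphi\in C^1(M),\qquad
\int\frac{|F^k_{i,s}|^2}{\rho^k_{i,s}}\leq e^{2Ks}\int\frac{|F^k_i|^2}{\rho^k_i} .
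$$
For fixed $s$, the triples $(\rho^k_s,F^k_s,P_sf^k)$ solve the continuity equations.
Let $(\rho_s,F_s,P_sf)$ be their average, and let $a(t,s)$ be its action at time $t$.
Put $J_{i,s}=\frac12(F^1_{i,s}-F^2_{i,s})$ and $z_{i,s}=P_s(z_i\rho_i)/\rho_{i,s}$, and define
$$
D(t,s)=\sum_i\int z_{i,s}^2\rho_{i,s},\qquad
g(t,s)=2\sum_i\int|\nabla z_{i,s}|^2\rho_{i,s},\qquad
S(t,s)=\sum_i\int\frac{|J_{i,s}-z_{i,s}F_{i,s}|^2}{\rho_{i,s}} .
$$
A species with zero mass at time $t$ contributes nothing to these sums, nor, at a.e. such time, to their derivatives below.
The identity
$$
\frac12\Big(\frac{|F+J|^2}{1+z}+\frac{|F-J|^2}{1-z}\Big)-|F|^2=\frac{|J-zF|^2}{1-z^2},
$$
together with Jensen's inequality for the exchange terms, gives, with $c=\frac12\min c_i$,
\begin{equation}\label{eq:defect}
a(t,s)\leq e^{2Ks}\W^2-cS(t,s).
\end{equation}
Differentiating $D$ and using \eqref{eq:edge},
$$
\partial_sD=-g,\qquad\partial_tD=2\sum_i\int\nabla z_{i,s}\cdot(J_{i,s}-z_{i,s}F_{i,s})+Q,
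$$
where
$$
Q=\sum_{e=(i,j)}\int2(z_{j,s}-z_{i,s})P_s(z_if_e)-(z_{j,s}^2-z_{i,s}^2)P_sf_e .
$$
In particular
\begin{equation}\label{eq:dD}
|\partial_tD|\leq\sqrt{2gS}+|Q|,\qquad|Q|\leq C .
\end{equation}
As $s\to0$ we have
$$
\iint|z_{i,s}(y)-z_i(x)|\,p_s(x,y)\,\rd\rho_i(x)\rd y\to0 .
$$
This is clear for continuous $z_i$, and follows in general by density, since the expression is a seminorm of $z_i$ bounded by $2\|z_i\|_{L^1(\rho_i)}$.
Hence $D(t,s)\to D(t)$.
By \eqref{eq:edge} and boundedness of the integrand, the same convergence holds with $|f_e|$ in place of $\rho_i$, for both ends of $e$.
Since $z_i=z_j$ holds $|f_e|$-a.e., we get $Q(t,s)\to0$ for a.e. $t$, and thus in $L^1(0,1)$.

Let $\bar g(s)=\int_0^1g(t,s)\rd t$. Then $\int_0^1\bar g\leq1$, because $0\leq D\leq1$.
With $N=\log(1/\eps)$, the function $1/(\eps N\log N)$ is not integrable at $0$.
So we can fix a sequence $\eps\to0$ along which
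\begin{equation}\label{eq:scale}
\eps N\log N\ \bar g(\eps+\eps^2)\leq1 .
\end{equation}

\emph{Step 3: optimality bounds $S$.}
Fix $T'\in(0,\frac12)$, let $0<T\leq T'$, and put
$$
s(t)=\eps^2+\eps\min\Big\{\frac tT,\ 1,\ \frac{1-t}{T'}\Big\}.
$$
The curve
$$
\hat\rho_i=(1-\eps^2)\rho_{i,s(t)}+\frac{\eps^2}n,\qquad
\hat F_i=(1-\eps^2)F_{i,s(t)}-s'\nabla\hat\rho_i,\qquad
\hat f_e=(1-\eps^2)P_{s(t)}f_e
$$
solves the continuity equations.
By convexity and boundedness of $\W^2$ and the moment bound on $p_s$, its endpoints are within distance $C\eps$ of $\rho_0,\rho_1$.
Its total action is therefore at least $\W^2-C\eps$.

Let $E(t)=\operatorname{Ent}(\hat\rho_t)$. Then $\dot E=B-s'I+R$, where
$$
B=(1-\eps^2)\sum_ic_i\int F_{i,s(t)}\cdot\nabla\log\hat\rho_i,\qquad I=\sum_ic_i\int\frac{|\nabla\hat\rho_i|^2}{\hat\rho_i},
$$
$$
R=\sum_{e=(i,j)}\int\hat f_e\big(c_j(1+\log\hat\rho_j)-c_i(1+\log\hat\rho_i)\big).
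$$
Since $\eps^2/n\leq\hat\rho_i\leq C\eps^{-d}$, we have $|E|+|R|\leq CN$.
Expand $|\hat F_i|^2$ and use the monotonicity of $\theta_e$.
The action of the new curve at time $t$ is at most
$$
a(t,s(t))-s'B+\tfrac12s'^2I\leq a(t,s(t))-s'(\dot E-R).
$$
Integrating in time and using \eqref{eq:defect}, we obtain
\begin{equation}\label{eq:S}
c\int_0^1S(t,s(t))\rd t\leq C\eps-\int_0^1s'(\dot E-R)\rd t\leq\frac\eps T\big(E(0)-E(T)\big)+C\eps N,
\end{equation}
where $C$ depends on $T'$ but not on $T$ or $\eps$.

\emph{Step 4: conclusion.}
On $[T,1-T']$ we have $s(t)=\bar s:=\eps+\eps^2$. For $t_0,t_1$ in this interval, \eqref{eq:dD} gives
\begin{equation}\label{eq:plateau}
|D(t_1,\bar s)-D(t_0,\bar s)|\leq\Big(2\bar g(\bar s)\int_0^1S(t,s(t))\rd t\Big)^{1/2}+o(1).
\end{equation}
For (i), take $T=T'$.
Then $\int S\leq C\eps N$ by \eqref{eq:S}, and the right-hand side of \eqref{eq:plateau} tends to $0$ by \eqref{eq:scale}.
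Since $T'$ is arbitrary, $D$ is constant on $(0,1)$.

For (ii), take $T=1/(N\log N)$.
Jensen's inequality gives $\limsup E(0)\leq\operatorname{Ent}(\rho_0)$.
Since $\hat\rho_T\to\rho_0$ narrowly, lower semicontinuity gives $\liminf E(T)\geq\operatorname{Ent}(\rho_0)$.
As $NT\to0$, \eqref{eq:S} yields
$$
\frac T\eps\int_0^1S(t,s(t))\rd t\to0 .
$$
On $(0,T)$ the growth of $s$ absorbs the factor $g$:
$$
\frac{\rd}{\rd t}D(t,s(t))\leq\sqrt{2gS}-\frac\eps Tg+C\leq\frac T{2\eps}S+C .
$$
The two geodesics start at the same point, so $D(0,s(0))=0$, and hence $D(T,\bar s)\to0$.
By \eqref{eq:scale} we have $\bar g(\bar s)\leq T/\eps$, so the right-hand side of \eqref{eq:plateau} again tends to $0$.
Taking $t_0=T$ and $t_1=\frac12$, we conclude that $D(\frac12)=0$.
By (i), $\rho^1=\rho^2$.
The fluxes agree because the action is strictly convex in $(F,f)$ for fixed $\rho$.
\end{proof}

\end{document}
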